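\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{remark}
\newtheorem{df}[prop]{Definition}
\newtheorem{rmk}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\title{A short proof of Anderson localisation\\ in stationary quasiperiodic ensembles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chulaevsky and Sodin proved that a quasiperiodic Schr\"odinger operator on $\ZZ^d$, with hull function sampled from a stationary Gaussian process on a torus, exhibits Anderson localisation at strong coupling. We give a short proof of their theorem, under a weaker assumption on the spectral weight. No Green function is estimated: the scale induction is carried out on the set of points at which a given generalised eigenfunction, multiplied by an exponential weight, is maximal. The interpolation theory of Gaussian processes is replaced with an elementary bound on a finite covariance matrix.
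\end{abstract}

\section{Introduction}

Let $d,\nu\geq1$, let $\|\cdot\|$ be the $\ell_1$ norm, and equip $\TT^\nu=(\RR/\ZZ)^\nu$ with the $\ell_\infty$ distance. A continuous hull function $v:\TT^\nu\to\RR$, a real $\nu\times d$ matrix $\alpha$, a phase $\omega\in\TT^\nu$ and a coupling $g>0$ determine the quasiperiodic operator
\begin{equation}\label{eq:H}
(Hf)(x)=\sum_{\|y-x\|=1}f(y)+g\,v(\omega+\alpha x)f(x)~,\qquad f\in\ell_2(\ZZ^d)~.
\end{equation}

At large $g$ such operators are expected to have pure point spectrum with exponentially decaying eigenfunctions. For $d=1$ this was proved for cosine-like hulls in \cite{Sin,FSW,J} and for analytic ones in \cite{BG}. In higher dimension, analytic hulls were treated in \cite{BGS,B,JLS} for most frequencies, and recently in \cite{CSZ} for $\nu=1$ and any fixed Diophantine frequency. A different approach, suited to hulls of low regularity, is to prove localisation for a typical $v$; see \cite{Chan,C12,C14}. Chulaevsky and Sodin \cite{CS} carried it out for the stationary Gaussian process
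\begin{equation}\label{eq:v}
v(\omega)=v(\omega,\theta)=\sum_{\ell\in2\pi\ZZ^\nu}\frac{\gamma_\ell\cos\langle\omega,\ell\rangle+\gamma'_\ell\sin\langle\omega,\ell\rangle}{\sqrt{W(\ell)}}~,
\end{equation}
where $W>0$ is a weight, and $\gamma_\ell,\gamma'_\ell$ are independent standard Gaussian variables on a probability space $(\Theta,\mathcal B,\PP)$. We always take the continuous version of $v$, and write $H(\omega,\theta;g)$, or simply $H(\omega)$, for the resulting operator. Our aim is to give a simple proof of their main result, in the following form.

\begin{thm}\label{t}
Suppose that, for some positive constants $c,C,\delta,\zeta,A$,
\begin{align}
c\|\ell\|^{\nu+\delta}\leq W(\ell)&\leq Ce^{C\|\ell\|^\zeta}~,&&\ell\in2\pi\ZZ^\nu~,\label{eq:W}\\
\dist(\alpha x,\ZZ^\nu)&\geq c\|x\|^{-A}~,&&x\in\ZZ^d\setminus\{0\}~,\label{eq:dioph}
\end{align}
and that $A\zeta<1$. Then there are events $\Theta^+(g)\in\mathcal B$, with $\PP(\Theta^+(g))\to1$ as $g\to+\infty$, such that the following holds for every $\theta\in\Theta^+(g)$ and almost every $\omega\in\TT^\nu$. The operator $H(\omega,\theta;g)$ has pure point spectrum, and each of its eigenfunctions satisfies
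\begin{equation}\label{eq:decay}
\sup_{x\in\ZZ^d}|\psi(x)|e^{\|x\|}<\infty~.
\end{equation}
\end{thm}

\begin{rmk}
Theorem~1 of \cite{CS} has the same conclusion, under the stronger assumption $(A+1)\zeta<1$. Almost every $\alpha$ satisfies (\ref{eq:dioph}) with any $A>d/\nu$. Hence for $\nu>d$ Theorem~\ref{t} also covers the weight $W(\ell)=e^{\|\ell\|}$, for which $v$ is analytic.
\end{rmk}

As in \cite{CS}, the theorem is split into a general localisation statement and a bound for the process (\ref{eq:v}). Only two external results are used: Schnol's theorem and Kolmogorov's continuity theorem. Both are stated where they are applied. Throughout, $B(x,R)=\{y\in\ZZ^d:\|y-x\|\leq R\}$, and a \emph{ball} is a set of this form with an integer radius $R\geq0$.

\paragraph{A general localisation theorem}

Let $v$ be a centred Gaussian process on $\TT^\nu$. We need two properties.
\begin{description}
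\item[(H\"ol)] The realisations of $v$ are H\"older continuous, with a fixed positive exponent.
\item[(Cov)] There is $\beta\in(0,1)$ such that for all large $L$, all $\omega\in\TT^\nu$, and all real $(u_x)_{x\in B(0,L)}$,
\[
\Var\sum_{x\in B(0,L)}u_x\,v(\omega+\alpha x)\geq e^{-L^\beta}\sum_{x\in B(0,L)}u_x^2~.
\]
\end{description}

\begin{prop}\label{p:loc}
If {\bf (H\"ol)} and {\bf (Cov)} hold, then so does the conclusion of Theorem~\ref{t}.
\end{prop}

The proof of the corresponding statement in \cite{CS} propagates the decay of Green functions from scale to scale, using resolvent expansions in rectangles and strips. We argue differently. Fix a polynomially bounded solution of $H\psi=E\psi$, and call $x$ a \emph{peak} if $|\psi(y)|e^{-m\|y-x\|}$ is maximal at $y=x$. Away from its peaks, $\psi$ decays at rate $m$ for trivial reasons, so it is enough to show that there are finitely many of them. This is done by alternating two observations. If peaks are sparse, then each peak (for a slightly smaller $m$) is surrounded by a large sphere on which $\psi$ is tiny, and so $E$ is almost an eigenvalue in the ball inside. By a Wegner estimate such balls are rare, and so peaks are sparser still.

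The general framework of multiscale analysis, with a slowly decreasing mass and a Wegner estimate for pairs of boxes, is due to \cite{FS,FMSS,DK}. The idea of bounding the number of resonances uniformly in $\omega$, by means of a net in $\TT^\nu$, is taken from \cite{C12,CS}. Finding a free annulus by the pigeonhole principle is a familiar device (see e.g.\ \cite{CSZ}), and Lemma~\ref{l:eke} is a discrete case of Ekeland's variational principle \cite{Ek}. The closest schemes known to us are the direct scaling analysis of \cite{C11} and the eigensystem analysis of \cite{EK}, which propagate bounds on finite-volume eigenfunctions. We have not seen the induction on peaks in the literature.

\paragraph{Nondegeneracy of stationary processes}

\begin{prop}\label{p:cov}
Under the assumptions of Theorem~\ref{t}, the process (\ref{eq:v}) satisfies {\bf (Cov)} with any $\beta\in(A\zeta,1)$.
\end{prop}

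This takes the place of the interpolation bound of \cite{CS}, in which $v(\omega)$ is conditioned on all the values of $v$ outside a neighbourhood of $\omega$. Since {\bf (Cov)} involves only finitely many values, a finite Fourier sum suffices. This is also the source of the improved condition on $\zeta$.

\paragraph{Proof of Theorem~\ref{t}.}
Fix $0<\tau<\min(\delta,2)$. By the lower bound in (\ref{eq:W}),
\[
\mathbb E\,|v(\omega)-v(\omega')|^2=\sum_\ell\frac{2-2\cos\langle\omega-\omega',\ell\rangle}{W(\ell)}
\leq2\dist(\omega,\omega')^\tau\sum_\ell\frac{\|\ell\|^\tau}{W(\ell)}\leq C_1\dist(\omega,\omega')^\tau~.
\]
Kolmogorov's continuity theorem \cite{Kal} implies that a centred Gaussian process obeying such a bound has a version which is H\"older continuous with every exponent below $\tau/2$. Thus {\bf (H\"ol)} holds. Proposition~\ref{p:cov} gives {\bf (Cov)}, and Proposition~\ref{p:loc} applies.\qed

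\section{Multiscale analysis: Proof of Proposition~\ref{p:loc}}

Section~\ref{s:ind} contains a deterministic criterion for localisation, and in Section~\ref{s:weg} we check its assumptions. The scales and masses are
\[
L_k=2^{k^2}~,\qquad m_k=1+\frac1k\qquad(k\geq1)~.
\]

\subsection{Scale induction}\label{s:ind}

Here $H$ is the operator (\ref{eq:H}) with an arbitrary bounded real function $V(x)$ in place of $v(\omega+\alpha x)$. For a finite set $B\subset\ZZ^d$, let $H_B$ be the restriction of the matrix $H$ to $B\times B$.

\begin{df}
A ball $B$ is \emph{$(E,k)$-resonant} if $\dist(E,\sigma(H_B))\leq ge^{-L_k}$.
\end{df}

\begin{prop}\label{p:msa}
For each integer $J\geq1$ there is $k_*=k_*(J,d)$ with the following property. Let $k_0\geq k_*$ and $g\geq2d\exp(2+L_{k_0})$. Suppose that, for every $E\in\RR$,
\begin{enumerate}
\item[(1)] for all $k\geq k_0$, no ball of radius $L_{k+3}$ contains $J$ pairwise disjoint $(E,k)$-resonant balls;
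\item[(2)] for all sufficiently large $k$, the ball $B(0,L_{k+3})$ does not contain two disjoint $(E,k)$-resonant balls.
\end{enumerate}
Then $H$ has pure point spectrum, and all its eigenfunctions satisfy (\ref{eq:decay}).
\end{prop}

Fix $E\in\RR$ and a polynomially bounded solution $\psi\not\equiv0$ of $H\psi=E\psi$.

\begin{df}
For $m>0$, the set of \emph{$m$-peaks} of $\psi$ is
\[
X(m)=\left\{x\in\ZZ^d\,:\,|\psi(y)|\leq e^{m\|y-x\|}|\psi(x)|\ \text{ for all }y\in\ZZ^d\right\}~.
\]
\end{df}

Note that $\psi$ does not vanish on $X(m)$, and that $X(m)$ increases with $m$. The proposition will be deduced from two lemmata.

\begin{lemma}\label{l:eke}
For any $m>0$ and $y\in\ZZ^d$ there is $z\in X(m)$ such that $|\psi(y)|\leq e^{-m\|y-z\|}|\psi(z)|$.
\end{lemma}

\begin{lemma}\label{l:ind}
Under the assumptions of Proposition~\ref{p:msa}, for each $k\geq k_0$ every point of $X(m_k)$ is the centre of an $(E,k)$-resonant ball of radius less than $L_{k+1}/2$.
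\end{lemma}

\begin{proof}[Proof of Proposition~\ref{p:msa}]
We claim that $X(1)$ is finite. Suppose not. Fix $x\in X(1)$, take a distant $x'\in X(1)$, and define $k$ by $L_{k+1}\leq\|x-x'\|<L_{k+2}$. By the choice of $x'$ we can make $k$ as large as we wish. Since $X(1)\subset X(m_k)$, Lemma~\ref{l:ind} provides $(E,k)$-resonant balls of radii less than $L_{k+1}/2$ centred at $x$ and $x'$. They are disjoint, and for large $k$ they lie in $B(0,L_{k+3})$. This contradicts (2).

Now Lemma~\ref{l:eke} with $m=1$ yields
\[
\sup_y|\psi(y)|e^{\|y\|}\leq\max_{z\in X(1)}|\psi(z)|e^{\|z\|}<\infty~.
\]
Thus every polynomially bounded solution, and in particular every eigenfunction, satisfies (\ref{eq:decay}). Schnol's theorem (see \cite[\S7]{Kir}) states that a nonzero polynomially bounded solution exists for almost every $E$ with respect to the spectral measure of $H$. Hence the spectral measure is carried by the countable set of eigenvalues.
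\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:eke}]
The function $w\mapsto e^{-m\|w-y\|}|\psi(w)|$ tends to zero at infinity, so it attains its maximum at some point $z$. For every $w$,
\[
|\psi(w)|\leq e^{m\|w-y\|-m\|z-y\|}|\psi(z)|\leq e^{m\|w-z\|}|\psi(z)|~.
\]
Hence $z\in X(m)$, and the first inequality with $w=y$ is the required bound.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:ind}]
Since $L_{k+2}/L_{k+1}=2^{2k+3}$, we can choose $k_*$ so that for $k\geq k_*$
\begin{equation}\label{eq:large}
\frac{k^3}4-5k^2\geq1~,\qquad 5k^{3J+2}L_{k+1}<\frac{L_{k+2}}2~,\qquad
\sup_{R\geq k^3L_{k+1}}2d\,(2R)^{d/2}e^{-R/2}\leq e^{-L_{k+1}}~.
\end{equation}
We use induction on $k$. If $x\in X(m_{k_0})$, then $|\psi(y)|\leq e^2|\psi(x)|$ at the neighbours $y$ of $x$. The equation $H\psi=E\psi$ at $x$ gives $|gV(x)-E|\leq2de^2\leq ge^{-L_{k_0}}$. That is, the ball $B(x,0)=\{x\}$ is $(E,k_0)$-resonant.

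Assume the statement for some $k\geq k_0$, and let $x\in X(m_{k+1})$.

\smallskip\noindent\emph{An annulus without peaks.} Consider the annuli
\[
\left\{z\,:\,R_j/4\leq\|z-x\|\leq5k^2R_j\right\}~,\qquad R_j=k^{3j}L_{k+1}~,\quad j=1,\dots,J~.
\]
By (\ref{eq:large}), they are at distance at least $L_{k+1}$ from one another, and they lie in $B(x,L_{k+2}/2)$. If each of them met $X(m_k)$, the induction hypothesis would give $J$ disjoint $(E,k)$-resonant balls in $B(x,L_{k+3})$, contrary to (1). So one of the annuli does not meet $X(m_k)$. Let $R$ be the corresponding $R_j$.

\smallskip\noindent\emph{A sphere on which $\psi$ is small.} Let $\|y-x\|=R$. Take the point $z\in X(m_k)$ given by Lemma~\ref{l:eke} for this $y$, and put $t=\|z-x\|$. Since $x\in X(m_{k+1})$ and $\|y-z\|\geq|t-R|$,
\[
|\psi(y)|\leq e^{-m_k\|y-z\|}|\psi(z)|\leq e^{m_{k+1}t-m_k|t-R|}|\psi(x)|~.
\]
The point $z$ lies outside the annulus. If $t<R/4$, the last exponent is at most $m_k(2t-R)\leq-R/2$. If $t>5k^2R$, it equals $m_kR-\frac{t}{k(k+1)}\leq2R-\frac52R$. In both cases
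\begin{equation}\label{eq:sphere}
|\psi(y)|\leq e^{-R/2}|\psi(x)|~.
\end{equation}

\smallskip\noindent\emph{A resonant ball.} Let $\varphi$ be the restriction of $\psi$ to $B=B(x,R-1)$, so that $\|\varphi\|_2\geq|\psi(x)|>0$. Each entry of $(H_B-E)\varphi$ is minus the sum of at most $2d$ values $\psi(y)$ with $\|y-x\|=R$. As $\#B\leq(2R)^d$, we get from (\ref{eq:sphere}) and (\ref{eq:large})
\[
\dist(E,\sigma(H_B))\leq\frac{\|(H_B-E)\varphi\|_2}{\|\varphi\|_2}\leq2d\,(2R)^{d/2}e^{-R/2}\leq e^{-L_{k+1}}\leq ge^{-L_{k+1}}~.
\]
Thus $B$ is $(E,k+1)$-resonant. Its radius is less than $L_{k+2}/2$, and the induction is complete.
\end{proof}

\subsection{Wegner estimate, and Proof of Proposition~\ref{p:loc}}\label{s:weg}

We return to the operators $H(\omega,\theta;g)$, assuming {\bf (H\"ol)} and {\bf (Cov)}. The following estimate of Wegner type \cite{W} is proved by extracting from the potential a random constant on each set, a device used in \cite{C12b}.

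\begin{lemma}\label{l:weg}
Let $L$ be large enough for {\bf (Cov)} to hold, let $N=\#B(0,L)$, and let $B_1,\dots,B_n$ be pairwise disjoint nonempty subsets of $B(0,L)$. For all $\omega\in\TT^\nu$ and $g,\epsilon>0$,
\[
\PP\left\{\exists E\ \forall j:\ \dist\big(E,\sigma(H_{B_j}(\omega))\big)\leq g\epsilon\right\}\leq\left(2N^3e^{L^\beta}\epsilon\right)^{n-1}~.
\]
\end{lemma}

\begin{proof}
Let $\xi_1,\dots,\xi_n$ be independent centred Gaussian variables of variance $s^2=e^{-L^\beta}/N$. The covariance matrix of the vector $U=\sum_j\xi_j\mathbf 1_{B_j}$ is at most $e^{-L^\beta}I$. By {\bf (Cov)}, that of $V=(v(\omega+\alpha x))_{x\in B(0,L)}$ is at least $e^{-L^\beta}I$. Hence $V$ has the same law as $V'+U$, where $V'$ is a Gaussian vector independent of the $\xi_j$, and we may assume that $V=V'+U$. Then $\sigma(H_{B_j})=\Sigma_j+g\xi_j$, where $\Sigma_j$ is a set of at most $N$ points determined by $V'$.

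Condition on $V'$ and $\xi_1$. On the event in question, each $\sigma(H_{B_j})$ with $j\geq2$ comes within $2g\epsilon$ of $\sigma(H_{B_1})$. This confines $\xi_j$ to a fixed union of at most $N^2$ intervals of length $4\epsilon$. The variables $\xi_2,\dots,\xi_n$ are independent, with densities less than $1/(2s)$, so the conditional probability is at most $(2N^2\epsilon/s)^{n-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:loc}]
Let $\Res_{k,n}(\omega)$ be the event that, for some $E$, the ball $B(0,L_{k+3})$ contains $n$ pairwise disjoint balls $B_j$ with $\dist(E,\sigma(H_{B_j}(\omega)))\leq2ge^{-L_k}$. For fixed $n$, the number of choices of these balls is polynomial in $L_{k+3}$. Also $L_{k+3}^\beta=o(L_k)$, because $\beta<1$. Lemma~\ref{l:weg} therefore gives
\begin{equation}\label{eq:res}
\PP(\Res_{k,n}(\omega))\leq\exp\big(-(n-1)L_k+o(L_k)\big)~,\qquad k\to\infty~,
\end{equation}
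uniformly in $\omega$ and $g$. We now verify the two assumptions of Proposition~\ref{p:msa}.

\smallskip\noindent\emph{Assumption (1).} Fix $\kappa>0$ smaller than the exponent in {\bf (H\"ol)}, and an integer $J>\nu/\kappa+1$. Let $\epsilon_k=e^{-L_k/\kappa}$, and let $\mathfrak H_k$ be the event that $|v(\omega)-v(\omega')|\leq e^{-L_k}$ whenever $\dist(\omega,\omega')\leq\epsilon_k$. Almost surely $\mathfrak H_k$ holds for all large $k$. Choose an $\epsilon_k$-net $\mathcal N_k\subset\TT^\nu$ of at most $(2/\epsilon_k)^\nu$ points, and set
\[
\Theta_1(k_0,g)=\bigcap_{k\geq k_0}\Big(\mathfrak H_k\setminus\bigcup_{\omega'\in\mathcal N_k}\Res_{k,J}(\omega')\Big)~.
\]
By (\ref{eq:res}), the union over $\mathcal N_k$ has probability at most $\exp(-(J-1-\nu/\kappa)L_k+o(L_k))$, which is summable in $k$. Hence $\PP(\Theta_1(k_0,g))\to1$ as $k_0\to\infty$, uniformly in $g$.

For $\theta\in\Theta_1(k_0,g)$, assumption (1) holds for every $\omega$. Indeed, given $k\geq k_0$ and $x\in\ZZ^d$, pick $\omega'\in\mathcal N_k$ within $\epsilon_k$ of $\omega+\alpha x$. For any ball $B$, the matrices $H_{x+B}(\omega)=H_B(\omega+\alpha x)$ and $H_B(\omega')$ differ in norm by at most $ge^{-L_k}$. So if $H(\omega)$ had $J$ disjoint $(E,k)$-resonant balls in $B(x,L_{k+3})$, the event $\Res_{k,J}(\omega')$ would occur.

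\smallskip\noindent\emph{Assumption (2).} Fix $g$. By (\ref{eq:res}) and the Borel--Cantelli lemma, for each $\omega$ almost surely only finitely many of the events $\Res_{k,2}(\omega)$ occur. Each of them is a closed condition on finitely many values $v(\omega+\alpha x,\theta)$, and so is jointly measurable in $(\omega,\theta)$. By Fubini's theorem, there is an event $\Theta_2(g)$ of probability one on which (2) holds for almost every $\omega$.

\smallskip
Finally, let $k_0(g)$ be the largest $k\geq k_*(J,d)$ with $2d\exp(2+L_k)\leq g$, and put
\[
\Theta^+(g)=\Theta_1(k_0(g),g)\cap\Theta_2(g)
\]
(or $\Theta^+(g)=\varnothing$ if there is no such $k$). As $g\to\infty$ we have $k_0(g)\to\infty$, and hence $\PP(\Theta^+(g))\to1$. For $\theta\in\Theta^+(g)$ and almost every $\omega$, Proposition~\ref{p:msa} applies to $H(\omega,\theta;g)$.
\end{proof}

\begin{rmk}
Simplicity of the spectrum is not part of Theorem~\ref{t}, but it is mentioned in \cite{CS}, and it follows by the argument of Klein and Molchanov \cite{KM}. Minami's estimate \cite{Min,GV} states that if independent variables with a common density bounded by $\rho$ are added to the diagonal of a symmetric $N\times N$ matrix, then an interval $\mathcal I$ contains two or more eigenvalues with probability at most $(\pi\rho N|\mathcal I|)^2$. It applies to $H_{B(0,L)}$: by {\bf (Cov)}, $V$ is distributed as the sum of a Gaussian vector with covariance $e^{-L^\beta}I$ and an independent vector. Cover $[-L,L]$ by $O(Le^{L/2})$ overlapping intervals of length $4e^{-L/2}$. It follows that, for fixed $g$ and $\omega$, the probability that $H_{B(0,L)}$ has two eigenvalues in $[-L,L]$ within $2e^{-L/2}$ of each other is at most $e^{-L/2+o(L)}$. On the other hand, truncating two independent eigenfunctions which share an eigenvalue and satisfy (\ref{eq:decay}) produces such a pair for all large $L$. By the Borel--Cantelli lemma and Fubini's theorem, after a null set is removed from $\Theta^+(g)$ the spectrum is simple for almost every $\omega$.
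\end{rmk}

\section{The covariance bound: Proof of Proposition~\ref{p:cov}}

We prove an inequality of Ingham type \cite{Ing}, using a power of the Dirichlet kernel. This kernel is a finite substitute for the infinite convolution in \cite{CS}.

Let $N=\#B(0,L)$; below, $x$ and $y$ range over $B(0,L)$. By (\ref{eq:v}),
\begin{equation}\label{eq:var}
\Var\sum_xu_x\,v(\omega+\alpha x)=\sum_{\ell\in2\pi\ZZ^\nu}\frac{|S(\ell)|^2}{W(\ell)}~,\qquad\text{where}\quad S(\ell)=\sum_xu_xe^{i\langle\alpha x,\ell\rangle}~.
\end{equation}
Fix $a\in(A,\beta/\zeta)$ and an integer $q>d/(a-A)$, and let $M=\lceil L^a\rceil$. Let $p$ be the law of the sum of $q$ independent vectors distributed uniformly on $2\pi\{1,\dots,M\}^\nu$. Its Fourier transform $\hat p(t)=\sum_\ell p(\ell)e^{i\langle t,\ell\rangle}$ satisfies $\hat p(0)=1$ and
\[
|\hat p(t)|=\prod_{r=1}^\nu\Big|\frac1M\sum_{n=1}^Me^{2\pi int_r}\Big|^q\leq\big(2M\dist(t,\ZZ^\nu)\big)^{-q}~.
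\]
For $x\neq y$, condition (\ref{eq:dioph}) gives $\dist(\alpha(x-y),\ZZ^\nu)\geq c(2L)^{-A}$. Hence, for large $L$,
\[
|\hat p(\alpha(x-y))|\leq C_2L^{-q(a-A)}\leq\frac1{2N}~,
\]
and by the Cauchy--Schwarz inequality
\begin{equation}\label{eq:ing}
\sum_\ell p(\ell)|S(\ell)|^2=\sum_{x,y}u_xu_y\,\hat p(\alpha(x-y))\geq\sum_xu_x^2-\frac1{2N}\Big(\sum_x|u_x|\Big)^2\geq\frac12\sum_xu_x^2~.
\end{equation}
On the support of $p$ we have $\|\ell\|\leq C_3L^a$. Since $a\zeta<\beta$, the upper bound in (\ref{eq:W}) shows that $W(\ell)\leq\frac12e^{L^\beta}$ there, once $L$ is large. As $p\leq1$, it follows that $1/W(\ell)\geq2e^{-L^\beta}p(\ell)$ for all $\ell$. Together with (\ref{eq:var}) and (\ref{eq:ing}), this proves {\bf (Cov)}.\qed

\end{document}
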